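# Tournaments versus contracts: the exact cost of paying on ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Principal employs $N$ risk-averse Agents whose outputs share an unobserved shock. Green and Stokey proved in 1983 that, as $N$ grows, the best rank-order tournament does as well as a Principal who observes the shock. We determine the speed of this convergence, with exact constants, for Gaussian noise and constant relative risk aversion $\gamma$. Efforts must form an exact Nash equilibrium, and the first-order approach is not assumed. For $\gamma<1$, the best unrestricted contract loses a constant times $1/N$. The best tournament has the same rate when $1/2<\gamma<1$, with a constant larger by a factor exceeding $\pi/2$, and this bound is sharp. Under a tail condition implied by the validity of the first-order approach, it loses a constant times $\log\log N/N$ when $\gamma=1/2$, and a power of $\log N$ divided by $N$ when $\gamma<1/2$. For $\gamma\ge1$, its loss is of order $1/\sqrt{\log N}$, while unrestricted contracts lose nothing.

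## 1 Introduction

Firms often reward employees through promotions, rankings and prizes. Such schemes have two advantages. A shock which affects everybody leaves the ranking unchanged, so that nobody bears this risk. Moreover, the total wage bill is fixed in advance, so that the employer gains nothing by understating performance (Malcomson [13]). Their drawback is that they discard the distances between outputs. The purpose of this paper is to compute the price of the discarded information.

The comparison between tournaments and contracts starts with Lazear and Rosen [12]. Holmström [9] observed that ranks are generally not a sufficient statistic, and that the common shock can be filtered out in a large team. Green and Stokey [7] proved that the optimal tournament is asymptotically as good as the optimal contract with an observed shock. Nalebuff and Stiglitz [15] showed that penalising the last of many contestants can approach the first-best. These are limit statements. They do not say how large the loss is, nor whether tournaments converge as fast as unrestricted contracts, and we know of no later answer to these two questions.

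Subsequent work has mostly compared tournaments with each other. Budde [5] ranks performance measures for a fixed number of contestants. In mean-field models, Bayraktar, Cvitanić and Zhang [2] construct approximate equilibria of large tournaments, and Nutz and Zhang [16] show that a discretised mean-field reward is $O(1/N)$-optimal among rank-based rewards.

We answer both questions in the Gaussian model. The table gives the order of the excess cost per Agent, relative to a Principal who observes the shock.

| Relative risk aversion | Best contract | Best tournament |
|---|---|---|
| $0<\gamma<1/2$ | $1/N$ | $(\log N)^{\frac1{2\gamma}-1}/N$ |
| $\gamma=1/2$ | $1/N$ | $\log\log N/N$ |
| $1/2<\gamma<1$ | $1/N$ | $1/N$ |
| $\gamma\ge1$ | $0$ | $1/\sqrt{\log N}$ |

All constants are identified. The first two rows require that optimal pay with an observed shock be unbounded, which holds whenever the first-order approach is valid. Otherwise, the tournament rate in these rows is $1/N$.

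Our contracts use the population to remove the shock from each output, and then pay on the corrected output. This device appears in [9] and, for a continuum of Agents in continuous time, in Élie, Hubert, Mastrolia and Possamaï [6]. With finitely many Agents the correction is imperfect, and the resulting contract is not incentive compatible. We repair it at a negligible cost, by matching finitely many derivatives of the Agent's payoff at the binding deviations. The matching lower bound comes from Lagrangian duality, in the spirit of Jewitt, Kadan and Swinkels [10] and of Kim's comparison of likelihood ratios [11]. The rate $\log\log N/N$ has the same origin as the quadratic Wasserstein rate of a Gaussian sample, see Bobkov and Ledoux [4] and Berthet and Fort [3].

Section 2 sets up the model and Section 3 treats the Agent's problem. Section 4 bounds the Principal's cost from both sides. Section 5 contains the main theorem. Section 6 covers non-Gaussian outputs and the case $\gamma\ge1$, and Section 7 concludes. The probabilistic estimates are proved in Appendix A.

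**Notations.** We write $\phi$ and $\Phi$ for the standard Gaussian density and distribution function, $\bar\Phi:=1-\Phi$, and
$$\omega:=\Phi\bar\Phi/\phi^2.$$
The relation $f\sim g$ means that $f/g\to1$, and $f\asymp g$ means that $f/g$ is bounded above and away from zero. The constants $C$ and $\alpha$ may change from line to line and never depend on $N$.

## 2 Problem formulation

### 2.1 The Agents

There are $N\ge2$ Agents. Agent $i$ chooses a hidden effort $a_i$ in a compact interval $A$ and produces
$$Y_i=a_i+\eta+\varepsilon_i .$$
The $\varepsilon_i$ are standard Gaussian, the common shock $\eta$ is centred Gaussian with variance $\sigma_0^2>0$, and all are independent. An Agent receiving the wage $w\ge0$ has utility $u(w)-c(a_i)$, and his reservation utility is $\underline u$. The cost $c$ is convex and real-analytic on a neighbourhood of $A$.

Until Section 6, the relative risk aversion is $\gamma\in(0,1)$. We put
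$$p:=\frac1{1-\gamma},\qquad q:=\frac1\gamma,\qquad u(w):=(pw)^{1/p}.$$
Providing $z\ge0$ units of utility then costs $h(z):=z^p/p$. The convex conjugate of $h$ and its derivative are
$$h^*(y)=y_+^q/q,\qquad \psi(y):=y_+^{q-1}.$$

### 2.2 Definition of a contract

We express payments in units of utility. A contract gives Agent $i$ a payment $V_i\ge0$ with $\mathbb E[h(V_i)]<\infty$. We consider three classes.

1. *Benchmark contracts* are measurable functions of $Y=(Y_1,\dots,Y_N)$ and $\eta$.
2. *Cardinal contracts* are measurable functions of $Y$.
3. *Tournaments* pay $V_i=\pi_{R_i}$. Here $\pi_1,\dots,\pi_N$ are arbitrary prizes, and $R_i$ is the rank of $Y_i$, the lowest output having rank $1$.

### 2.3 The Principal

The Principal is risk-neutral. Following Grossman and Hart [8], we first fix the effort $a$ that she wants to obtain. We assume that $a$ is interior to $A$ and that $c'(a)>0$. The choice of $a$ is discussed in Section 5.3.

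A contract *implements* $a$ if $(a,\dots,a)$ is a Nash equilibrium in which everyone obtains at least $\underline u$. We denote by
$$W^\star\le W_N^{\rm c}\le W_N^{\rm r}$$
the infima of the expected wage per Agent over benchmark contracts, cardinal contracts and tournaments which implement $a$.

## 3 Agent's problem

The constraints of Agent $i$ involve only $V_i$. By symmetry, it is enough to study Agent 1, and we write $V:=V_1$ and $\varepsilon:=\varepsilon_1$. Expectations are taken under the profile $(a,\dots,a)$. Set
$$D:=A-a,\qquad U:=\underline u+c(a),\qquad \ell_d(x):=e^{dx-d^2/2}.$$

Choosing the effort $a+d$ replaces $\varepsilon$ by $\varepsilon+d$. The expected payment thus becomes $\mathbb E[V\ell_d(\varepsilon)]$. Define the loss from this deviation by
$$G_V(d):=c(a+d)-c(a)-\mathbb E\big[V(\ell_d(\varepsilon)-1)\big].$$
The Agent accepts the contract and chooses $a$ if and only if
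$$\mathbb E[V]\ge U\qquad\text{and}\qquad G_V\ge0\ \text{ on }D. \tag{3.1}$$
We then call $V$ *feasible*. Since $V\in L^p$, the function $G_V$ is analytic on a neighbourhood of $D$. It vanishes at $0$, so feasibility implies
$$\mathbb E[V\varepsilon]=c'(a). \tag{3.2}$$

**Remark 3.1.** The constraints (3.1) depend only on $\mathbb E[V|\varepsilon]$. By Jensen's inequality, benchmark contracts may be taken to be functions of $\varepsilon=Y_1-a-\eta$, and $W^\star$ does not depend on $N$. Similarly, the law of $\varepsilon$ given the whole ranking depends only on $R_1$. Hence nothing is gained by letting prizes depend on the whole ranking.

## 4 Principal's problem

### 4.1 Observable shock

Let $\kappa_d(x):=(\ell_d(x)-1-dx)/d^2$, extended by continuity by $\kappa_0(x):=(x^2-1)/2$. Each $\kappa_d$ is convex.

**Proposition 4.1.** *There is a unique optimal benchmark contract $v(\varepsilon)$. It is given by $v=\psi(\Lambda)$, where*
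$$\Lambda(x)=\lambda+\mu x-\int_D\kappa_d(x)\,\nu(\mathrm dd)$$
*for some $\lambda\ge0$, $\mu\in\mathbb R$ and a finite non-negative measure $\nu$ carried by the zeros of $d\mapsto G_v(d)/d^2$. The function $\Lambda$ is concave, is positive somewhere, and tends to $-\infty$ at $-\infty$. Every feasible $V$ satisfies*
$$\mathbb E\big[\Lambda(\varepsilon)(V-v(\varepsilon))\big]\ge0. \tag{4.1}$$

*Proof.* Let $\tilde c(d):=(c(a+d)-c(a)-dc'(a))/d^2$, which is continuous and non-negative. Under (3.2), we have
$$G_V(d)/d^2=\tilde c(d)-\mathbb E[V\kappa_d(\varepsilon)].$$
For $(r,s,g)\in\mathbb R^2\times C(D)$, let $\mathcal W(r,s,g)$ be the infimum of $\mathbb E[h(V)]$ over all $V\ge0$ in $L^p$ such that
$$\mathbb E[V]\ge U+r,\qquad \mathbb E[V\varepsilon]=c'(a)+s,\qquad \mathbb E[V\kappa_d(\varepsilon)]\le\tilde c(d)+g(d)\quad(d\in D).$$
The function $\mathcal W$ is convex and non-negative, and $\mathcal W(0)=W^\star$.

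Fix $M>\max_D|d|$, put $\theta:=(c'(a)+s)/\phi(M)$, and consider $V=z-\theta\mathbf 1_{\{\varepsilon<-M\}}$ with $z$ large. It satisfies the equality constraint. For small $s$, the map
$$d\mapsto\mathbb E[V\ell_d(\varepsilon)]=z-\theta\,\Phi(-M-d)$$
is uniformly concave on $D$, so $\mathbb E[V\kappa_d(\varepsilon)]$ is bounded above by a negative constant. Therefore $\mathcal W$ is bounded near $0$, and has a subgradient $(\lambda,\mu,-\nu)$ there. Monotonicity in $r$ and $g$ gives $\lambda\ge0$ and $\nu\ge0$.

Put $m:=\lambda U+\mu c'(a)-\int\tilde c\,\mathrm d\nu$. For any $V\ge0$ in $L^p$, apply the subgradient inequality at the point $(r,s,g)$ for which $V$ makes all constraints equalities. We obtain
$$\mathbb E[h(V)]\ge W^\star+\mathbb E[\Lambda(\varepsilon)V]-m. \tag{4.2}$$
If $V$ is feasible, then
$$\mathbb E[\Lambda(\varepsilon)V]-m=\lambda(\mathbb E[V]-U)+\int_D\frac{G_V(d)}{d^2}\,\nu(\mathrm dd)\ge0. \tag{4.3}$$

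The feasible set is non-empty, closed and convex in $L^p$, so there is a unique minimiser $v(\varepsilon)$. For this minimiser, (4.2) forces equality in (4.3). This proves (4.1) and the assertion on $\nu$. It also shows that $v(\varepsilon)$ minimises $\mathbb E[h(V)-\Lambda(\varepsilon)V]$ over all $V\ge0$, whence $v=\psi(\Lambda)$.

Finally, $\mathbb E[v(\varepsilon)\varepsilon]>0$. Hence $\Lambda$ is positive somewhere and is not non-increasing. Being concave, it tends to $-\infty$ at $-\infty$. $\square$

The function $\Lambda$ is analytic, so it is determined by $v$. We work under the following mild condition.

**Assumption 4.2.** The contract $v$ does not leave the Agent indifferent between all efforts, that is, $G_v\not\equiv0$.

**Remark 4.3.** This holds automatically when $c$ is a polynomial, for instance quadratic. Indeed, $v$ has polynomial growth and vanishes near $-\infty$. Thus $d\mapsto\mathbb E[v(\varepsilon+d)]$ is analytic on $\mathbb R$, is positive, and tends to $0$ at $-\infty$. It cannot agree with a polynomial on an interval.

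Under Assumption 4.2, $G_v$ has finitely many zeros $d_i$ in $D$, of finite orders $n_i$. One of them is $0$, with order at least $2$. In particular, $\nu$ has finite support. Define the finite-dimensional space
$$\mathcal L:=\operatorname{span}\big\{\partial_d^j\ell_d\big|_{d=d_i}:\ 0\le j<n_i\big\}.$$
It contains $1$ and $x$. It also contains $\Lambda$, because an atom of $\nu$ at $0$ requires the zero at $0$ to have order at least $3$.

The behaviour of pay at high outputs is described by
$$\bar\mu:=\lim_{x\to+\infty}\Lambda'(x)\in[-\infty,+\infty).$$
If $\bar\mu<0$, then $\Lambda\to-\infty$ at both ends. If $\bar\mu\ge0$, then $\nu$ charges only negative deviations, and
$$\Lambda(x)=\lambda'+\bar\mu x-\sum_{d_i<0}\nu_i'\,e^{d_ix},\qquad \nu_i'\ge0. \tag{4.4}$$
Optimal pay is thus unbounded exactly when $\bar\mu>0$. In all cases, $\Lambda$ has one or two zeros, they are simple, and $|\Lambda|$ is bounded away from $0$ outside a compact set.

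The first-order approach replaces the constraint $G_V\ge0$ by (3.2). When it is valid, one may take $\nu=0$, and then $\bar\mu=\mu>0$. See [1, 10] for this relaxed problem and its validity.

### 4.2 Unobservable shock

The Principal estimates $\varepsilon$ by a statistic $X_N$. With $\tau_N^2:=(N+\sigma_0^{-2})^{-1}$, we take
$$X_N^{\rm c}:=Y_1-a-\tau_N^2\sum_{i=1}^N(Y_i-a),\qquad X_N^{\rm r}:=\Phi^{-1}\Big(\frac{R_1}{N+1}\Big).$$
We omit the superscript in statements which hold in both cases. In each case, the conditional law of $\varepsilon$ given the Principal's information depends only on $X_N$.

Let $B(y,z):=h^*(y)-h^*(z)-\psi(z)(y-z)$, and define
$$\underline J_N:=\mathbb E\big[h^*(\Lambda(\varepsilon))\big]-\mathbb E\big[h^*\big(\mathbb E[\Lambda(\varepsilon)|X_N]\big)\big],\qquad \overline J_N:=\mathbb E\big[B(\Lambda(\varepsilon),\Lambda(X_N))\big].$$

The following lemma is proved in Appendix A.

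**Lemma 4.4.** *As $N\to\infty$, we have $X_N\to\varepsilon$ in probability, $v(X_N)\to v(\varepsilon)$ in $L^2$, and $\mathbb E|\Lambda(X_N)-\Lambda(\varepsilon)|=O(N^{-1/2})$. Moreover, for every $g\in\mathcal L$,*
$$\mathbb E\big[(v(X_N)-v(\varepsilon))\,g(\varepsilon)\big]=o(N^{-1/2}).$$

**Proposition 4.5.** *For cardinal contracts and for tournaments,*
$$\underline J_N\le W_N-W^\star\le\overline J_N+o(1/N).$$
*The lower bound does not use Assumption 4.2.*

*Proof.* Since $h(v)+h^*(\Lambda)=\Lambda v$, every $V\ge0$ in $L^p$ satisfies
$$\mathbb E[h(V)]-W^\star=\mathbb E\big[h(V)+h^*(\Lambda(\varepsilon))-\Lambda(\varepsilon)V\big]+\mathbb E\big[\Lambda(\varepsilon)(V-v(\varepsilon))\big]. \tag{4.5}$$

*Lower bound.* Let $V$ be a feasible contract in the class considered. The last term is non-negative by (4.1). Conditioning on the Principal's information gives
$$\mathbb E[h(V)-\Lambda(\varepsilon)V]=\mathbb E\big[h(V)-V\,\mathbb E[\Lambda(\varepsilon)|X_N]\big]\ge-\mathbb E\big[h^*\big(\mathbb E[\Lambda(\varepsilon)|X_N]\big)\big].$$

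*Construction of a contract.* Fix a non-trivial compact interval $I\subset\{\Lambda>0\}$ and a basis $(g_l)$ of $\mathcal L$. The $g_l$ are analytic, hence linearly independent on $I$. We can therefore choose smooth functions $\chi_k$ supported in $I$ with $\mathbb E[\chi_k(\varepsilon)g_l(\varepsilon)]=\delta_{kl}$.

The matrix with entries $\mathbb E[\chi_k(X_N)g_l(\varepsilon)]$ converges to the identity. By Lemma 4.4, for large $N$ there is a combination $\chi^N$ of the $\chi_k$, with coefficients $o(N^{-1/2})$, such that
$$V^N:=(v+\chi^N)(X_N)$$
satisfies
$$\mathbb E\big[(V^N-v(\varepsilon))\,g(\varepsilon)\big]=0\qquad\text{for all }g\in\mathcal L. \tag{4.6}$$
Since $\min_Iv>0$, we have $V^N\ge0$ for large $N$.

*Feasibility.* Taking $g=1$ in (4.6) gives the participation constraint. It also gives $G_{V^N}=G_v-r_N$, where
$$r_N(d):=\mathbb E\big[(V^N-v(\varepsilon))\,\ell_d(\varepsilon)\big].$$
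As $V^N\to v(\varepsilon)$ in $L^2$, the function $r_N$ and each of its derivatives tend to $0$ uniformly on $D$. By (4.6), $r_N$ vanishes at $d_i$ to order at least $n_i$. Taylor's formula yields $|r_N(d)|\le o(1)|d-d_i|^{n_i}$, uniformly on $D$.

On the other hand, $G_v(d)\ge|d-d_i|^{n_i}/C$ on a neighbourhood of $d_i$ in $D$, and $G_v\ge1/C$ outside these neighbourhoods. Hence $|r_N|\le G_v$ on $D$ for large $N$, and $V^N$ is feasible.

*Cost.* Since $\Lambda\in\mathcal L$, the last term of (4.5) vanishes for $V^N$. For $V=v(X_N)$, the first term equals $\overline J_N$. As $h'(v)=\Lambda$ on $I$, adding $\chi^N(X_N)$ changes this term by
$$\mathbb E\big[(\Lambda(X_N)-\Lambda(\varepsilon))\,\chi^N(X_N)\big]+O\big(\|\chi^N\|_\infty^2\big).$$
This is $o(1/N)$ by Lemma 4.4. $\square$

**Remark 4.6.** If $\bar\mu\ge0$, then $v$ is non-decreasing and $v'>0$ on $I$. The prizes constructed above are then non-decreasing in the rank for large $N$. In this case, requiring monotone prizes does not change the results below.

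## 5 Comparison of tournaments and contracts

### 5.1 Main result

Note that $\Lambda'v'\ge0$, and define
$$K^{\rm c}:=\frac12\int_{\mathbb R}\Lambda'v'\,\phi\,\mathrm dx,\qquad K^{\rm r}:=\frac12\int_{\mathbb R}\Lambda'v'\,\omega\,\phi\,\mathrm dx.$$

**Theorem 5.1.** *Let $\gamma\in(0,1)$ and let Assumption 4.2 hold. As $N\to\infty$:*

*(i) We have $0<K^{\rm c}<\infty$ and*
$$W_N^{\rm c}-W^\star\sim\frac{K^{\rm c}}N.$$

*(ii) If $\gamma>1/2$ or $\bar\mu\le0$, then $\frac\pi2K^{\rm c}<K^{\rm r}<\infty$ and*
$$W_N^{\rm r}-W^\star\sim\frac{K^{\rm r}}N.$$

*(iii) If $\gamma=1/2$ and $\bar\mu>0$, then*
$$W_N^{\rm r}-W^\star\sim\frac{\bar\mu^2}{4}\,\frac{\log\log N}{N}.$$

*(iv) If $\gamma<1/2$ and $\bar\mu>0$, then*
$$W_N^{\rm r}-W^\star\sim\frac{(1-\gamma)\,\bar\mu^{1/\gamma}}{2(1-2\gamma)}\,\frac{(2\log N)^{\frac1{2\gamma}-1}}{N}.$$

*Proof.* Appendix A shows that $\underline J_N$ and $\overline J_N$ both have the stated equivalents, with finite constants. We have $K^{\rm c}>0$ because $v$ is not constant. Proposition 4.5 then gives the four expansions.

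It remains to compare the constants. For $x>0$, the square $[-x,x]^2$ is strictly contained in the disc of radius $\sqrt2\,x$, whose standard Gaussian measure is $1-e^{-x^2}$. Therefore
$$4\Phi(x)\bar\Phi(x)=1-\mathbb P[|\varepsilon|\le x]^2>e^{-x^2}.$$
This says that $\omega(x)>\pi/2$ for $x\ne0$. $\square$

### 5.2 Interpretation

Both losses are averages of the same quantity $\Lambda'v'$, weighted by the variance with which the Principal recovers the Agent's own noise. With cardinal information, this variance is about $1/N$. With ranks, it is about $\omega(x)/N$, the variance of a sample quantile. Even in the favourable case (ii), a tournament needs more than $\pi/2$ times as many Agents to reach the same small loss.

The threshold $\gamma=1/2$ comes from the best performers. For the $j$-th best Agent, $x^2\approx2\log(N/j)$, the conditional variance is about $1/(jx^2)$, and $\Lambda'v'$ is of order $x^{q-2}$ when $\bar\mu>0$. These contributions have a bounded sum exactly when $q<2$. Agents who tolerate more risk should receive steep rewards for exceptional outputs, and ranks measure such outputs poorly.

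**Example 5.2.** Let $A=[0,1]$, $c(a')=a'^2/2$ and $\underline u=0$. Participation then follows from incentive compatibility, since zero effort is free. Define $\mu$ by $\mu^{q-1}\mathbb E[\varepsilon_+^q]=a$, and set $v(x):=(\mu x)_+^{q-1}$.

This contract satisfies (3.2). The second derivative of $d\mapsto\mathbb E[v(\varepsilon+d)]$ is $O(a)$ on $[-1,1]$, so the contract is feasible for small $a$. It is optimal by (4.5) with $\Lambda(x)=\mu x$. Hence $\bar\mu=\mu>0$, and
$$W^\star=\frac{\mu^q}{p}\,\mathbb E[\varepsilon_+^q],\qquad \frac{W_N^{\rm c}}{W^\star}-1\sim\frac{p}{2N}.$$
For square-root utility, the relative loss is thus asymptotic to $1/N$ for the best contract and to $\log\log N/N$ for the best tournament. For $\gamma>1/2$,
$$\frac{K^{\rm r}}{K^{\rm c}}=\frac{\int_0^\infty x^{q-2}\,\omega\phi\,\mathrm dx}{\int_0^\infty x^{q-2}\,\phi\,\mathrm dx}\longrightarrow\omega(0)=\frac\pi2\qquad\text{as }\gamma\uparrow1.$$
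The factor $\pi/2$ in Theorem 5.1 cannot be improved.

### 5.3 Optimal effort

We now let the Principal choose the effort. Making the dependence on effort explicit, her profits per Agent are
$$\Pi^\star:=\sup_{a'\in A}\{a'-W^\star(a')\},\qquad \Pi_N:=\sup_{a'\in A}\{a'-W_N(a')\}.$$
If $a$ attains $\Pi^\star$, then $0\le\Pi^\star-\Pi_N\le W_N(a)-W^\star(a)$. This bound is sharp under a local condition.

**Corollary 5.3.** *In the setting of Theorem 5.1, suppose that $a$ is the only effort attaining $\Pi^\star$, and that the first-order approach is valid in the benchmark for all efforts near $a$. Then, for cardinal contracts and for tournaments,*
$$\Pi^\star-\Pi_N\sim W_N(a)-W^\star(a).$$

*Proof.* Choose $a_N$ with $a_N-W_N(a_N)\ge\Pi_N-N^{-2}$. Then $a_N-W^\star(a_N)\to\Pi^\star$.

The optimal benchmark contracts $v_N$ for $a_N$ are bounded in $L^p$. The constraints (3.1) are stable under convergence of the effort and weak convergence of the contract. By lower semicontinuity of the cost and uniqueness of the optimum, $a_N\to a$ and $v_N\to v$ weakly. The norms converge as well, so $v_N\to v$ in $L^p$.

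For large $N$, we have $v_N=\psi(\Lambda_N)$ with $\Lambda_N$ affine. It follows that the coefficients of $\Lambda_N$ converge to those of $\Lambda$. The lower bound of Proposition 4.5, applied at $a_N$, gives
$$\Pi^\star-\Pi_N+N^{-2}\ge W_N(a_N)-W^\star(a_N)\ge\underline J_N(\Lambda_N).$$
The lower estimates on $\underline J_N$ in Appendix A use only Steps 1 and 5. These steps are uniform over affine functions close to $\Lambda$. Hence $\underline J_N(\Lambda_N)\ge(1-o(1))\,\underline J_N(\Lambda)$. $\square$

## 6 Extension and first-best

### 6.1 General output distributions

The formula for $K^{\rm r}$ is not specific to Gaussian noise or to power utility. In this subsection, $A$ is finite and $Y_i=f(Z_i,\eta)$, with $f$ strictly increasing in its first argument. Given the efforts, the variables $\eta,Z_1,\dots,Z_N$ are independent. The law of $Z_i$ depends only on $a_i$, and that of $\eta$ is arbitrary.

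Let $F$ be the distribution function of $Z_1$ under effort $a$, assumed continuous, and put $T:=F(Z_1)$. We assume the following.

- The likelihood ratio of effort $a'$ with respect to $a$ is $\ell_{a'}(T)$, where the functions $\ell_{a'}\in C^2([0,1])$, $a'\in A$, are linearly independent. Additive logistic noise is an example.
- The function $h=u^{-1}$ is convex, and is $C^3$ with $h''>0$ on an open interval.
- The benchmark has an optimal contract $v(T)$ with values in a compact subset of this interval.

**Proposition 6.1.** *With $\Lambda:=h'(v)$,*
$$W_N^{\rm r}=W^\star+\frac1{2N}\int_0^1\Lambda'(t)\,v'(t)\,t(1-t)\,\mathrm dt+o(1/N).$$

*Proof.* There are finitely many linear constraints and $v$ is interior. By Farkas' lemma, $\Lambda$ is a non-negative combination of the binding constraint functions. Hence $\Lambda$ belongs to $\mathcal L:=\operatorname{span}\{\ell_{a'}\}$, the inequality (4.1) holds with $T$ in place of $\varepsilon$, and $v\in C^2([0,1])$.

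Take $X_N:=R_1/(N+1)$. Given $R_1$, the variable $T$ has a beta law with mean $X_N$ and variance $X_N(1-X_N)/(N+2)$. Its third absolute central moment is $O(N^{-3/2})$, uniformly in $R_1$. By Taylor's formula, $\underline J_N$ and $\overline J_N$ both equal the displayed correction term up to $o(1/N)$. Similarly,
$$\mathbb E[(v(X_N)-v(T))g(T)]=O(1/N)\quad(g\in\mathcal L),\qquad \mathbb E|\Lambda(X_N)-\Lambda(T)|=O(N^{-1/2}).$$
The proof of Proposition 4.5 now applies, with the $\chi_k$ chosen in $\mathcal L$. Feasibility is immediate, since (4.6) gives every constraint the same value as under $v$. $\square$

### 6.2 Utilities unbounded below

We return to the Gaussian model, with $u(w)=\log w$ or $u(w)=w^{1-\gamma}/(1-\gamma)$ for some $\gamma>1$. Wages are positive and payments in utility may be negative. The function $h=u^{-1}$ is positive, smooth and strictly convex, and $h'$ has range $(0,\infty)$. We assume that $U<\sup u$. The first-best cost is $h(U)$, and it is a lower bound in every class by Jensen's inequality.

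**Theorem 6.2.** *We have $W^\star=W_N^{\rm c}=h(U)$ for every $N$, whereas*
$$W_N^{\rm r}-h(U)\sim\frac{h'(U)\,c'(a)}{\sqrt{2\log N}}.$$
*This equivalent is attained by penalising only the last Agent.*

*Proof.* The first assertion is Mirrlees' argument [14]. Impose a penalty when $Y_1<a-M$. For large $M$, the probability of this event is convex in $d\in D$. The penalty determined by (3.2) therefore implements $a$. Its expected value is $O(1/M)$, and it can be compensated by a fixed payment.

*Upper bound.* Let $z_N:=\mathbb E[\max_i\varepsilon_i]\sim\sqrt{2\log N}$ and $Z:=\min_{i\ge2}\varepsilon_i$. After the deviation $d$, Agent 1 is last with probability $P(d)=\mathbb E[\Phi(Z-d)]$. We have
$$P(0)=\frac1N,\qquad P'(0)=-\frac{z_N}{N},\qquad P''(d)=\mathbb E[(d-Z)\,\phi(Z-d)].$$

Fix $M>\max_D|d|$. The negative part of the last integrand has expectation at most $\mathbb P[Z>-M]=\Phi(M)^{N-1}$. On the event $\{-2\sqrt{\log N}\le Z\le-M-1\}$, whose probability tends to one, the integrand is at least $N^{-3}$ for large $N$. Hence $P$ is convex on $D$ for large $N$. The tournament
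$$V=U+\frac{c'(a)}{z_N}-\frac{Nc'(a)}{z_N}\,\mathbf 1_{\{R_1=1\}}$$
then makes the Agent's payoff concave and stationary at $a$, and satisfies $\mathbb E[V]=U$. It is feasible and costs at most $h(U+c'(a)/z_N)$.

*Lower bound.* The variable $\xi:=\mathbb E[\varepsilon|R_1]$ is centred, with $|\xi|\le z_N$ and $\mathbb E[\xi^2]\le1$. Fix $\theta\in(0,1)$, and put $\lambda:=h'(U)$ and $\mu:=\theta\lambda/z_N$. Then $\lambda+\mu\xi$ stays in $[(1-\theta)\lambda,(1+\theta)\lambda]$, where $h^*$ is smooth. For a feasible tournament, Fenchel's inequality and (3.2) give
$$\mathbb E[h(V)]\ge\lambda U+\mu c'(a)-\mathbb E[h^*(\lambda+\mu\xi)]\ge h(U)+\frac{\theta\,h'(U)c'(a)}{z_N}-\frac{C_\theta}{z_N^2}.$$
Let $N\to\infty$, and then $\theta\uparrow1$. $\square$

## 7 Conclusion

Tournaments and unrestricted contracts have the same large-population limit, but they approach it at different speeds. When the first-order approach is valid and noise is Gaussian, ranks achieve the optimal rate exactly when $1/2<\gamma<1$. Even then, they lose more than $\pi/2$ times as much as the best contract. Outside this range, efficient incentives rely on extreme outputs, which ranks describe poorly.

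Our results concern one-shot efforts and the implementation of a symmetric equilibrium. We do not address uniqueness of that equilibrium, or Agents who adjust their effort to interim rankings.

## Appendix A. Technical proofs

We prove Lemma 4.4 and the equivalents of $\underline J_N$ and $\overline J_N$ used in Theorem 5.1.

### A.1 The estimation error

Let $\Delta:=\varepsilon-X_N$, and let $P_N$ be the law of $X_N$. For $x$ in its support, write $\mathbb E_x$ for the expectation given $X_N=x$. Define $s=s_N(x)$ by $s^2:=\tau_N^2$ in the cardinal case, and by $s^2:=\omega(x)/N$ for ranks.

**Lemma A.1.** *In both cases $s\le C$, and the following hold.*

*(a) For all $r,\alpha\ge0$, we have $\mathbb E_x[|\Delta|^re^{\alpha|\Delta|}]\le C_{r,\alpha}\,s^r$.*

*(b) We have $\mathbb E_x[\Delta]=o(s)$ and $\mathbb E_x[\Delta^2]\sim s^2$ along any sequence $(N,x)$ such that $N\to\infty$ and, for ranks, $N\bar\Phi(|x|)\to\infty$.*

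*(c) The law $P_N$ converges to the standard Gaussian law. Moreover, $P_N(|x|>t)\le4\bar\Phi(t)$ for $t\ge0$, and $P_N(I)\le C(|I|+1/N)$ for every interval $I$.*

*Proof.* In the cardinal case, $\Delta$ is independent of $Y$ with law $\mathcal N(0,\tau_N^2)$, and $X_N$ has law $\mathcal N(0,1-\tau_N^2)$. All assertions follow.

For ranks, $P_N$ is uniform on the points $\Phi^{-1}(k/(N+1))$, which gives (c). By symmetry, assume that $x\ge0$, and put
$$j:=(N+1)\bar\Phi(x),\qquad t:=\log\frac{N+1}{j},\qquad \mathsf m:=\bar\Phi/\phi.$$
Since $\mathsf m(x)\asymp1/(1+x)$ on $\mathbb R_+$,
$$s^2=\frac{N+1}{N}\,\frac{\Phi(x)\,\mathsf m(x)^2}{j}\asymp\frac1{j(1+x)^2}. \tag{A.1}$$

Given $X_N=x$, the variable $\varepsilon$ is distributed as the $j$-th largest of $N$ independent standard Gaussians. By Rényi's representation [17], it has the law of $Q(t+S)$, where
$$Q(y):=\bar\Phi^{-1}(e^{-y}),\qquad S:=\sum_{i=j}^N\frac{\mathbf e_i}{i}-t,$$
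and the $\mathbf e_i$ are independent standard exponentials. We have $Q(t)=x$ and $Q'=\mathsf m(Q)$. The function $(\log Q')'=\mathsf m'(Q)$ is bounded on $[1/10,\infty)$, and $t\ge\log2$. Moreover, $0\le\mathbb E[S]\le1/j$ and $\operatorname{Var}S\le2/j$.

If $j\to\infty$, then $\operatorname{Var}S\sim\Phi(x)/j$. Lyapunov's theorem and the delta method show that $\Delta/s$ converges in law to a standard Gaussian. If $j$ is fixed and $N\to\infty$, then $S$ is tight and $t\to\infty$. The bound on $(\log Q')'$ then shows that $\Delta/s$ is tight. Arguing along subsequences, the whole family of conditional laws of $\Delta/s$ is tight.

These laws are log-concave, since an order statistic has density proportional to $\Phi^{N-j}\bar\Phi^{j-1}\phi$. Borell's lemma states that a log-concave variable $\zeta$ with $\mathbb P[|\zeta|\le y]\ge3/4$ satisfies $\mathbb E|\zeta|^r\le C_ry^r$. Hence all moments of $\Delta/s$ are uniformly bounded, and (b) follows.

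Finally, an order statistic is a 1-Lipschitz function of the Gaussian sample, and $|\mathbb E_x\Delta|\le C$. Gaussian concentration gives $\mathbb E_x[e^{\alpha|\Delta|}]\le C_\alpha$. The Cauchy–Schwarz inequality yields (a). $\square$

### A.2 Proof of Lemma 4.4 and of the equivalents

Fix $g\in\mathcal L$, and define
$$\overline b(x):=\mathbb E_x\big[B(\Lambda(x+\Delta),\Lambda(x))\big],\qquad \underline b(x):=\overline b(x)-B\big(\mathbb E_x[\Lambda(x+\Delta)],\Lambda(x)\big),$$
$$e(x):=\mathbb E_x\big[(v(x+\Delta)-v(x))\,g(x+\Delta)\big].$$
The function $\underline b$ is the conditional Jensen gap of $h^*$. Thus $0\le\underline b\le\overline b$, and
$$\underline J_N=\int\underline b\,\mathrm dP_N,\qquad \overline J_N=\int\overline b\,\mathrm dP_N.$$

We first record a global bound. Convexity gives $B(y,z)\le|\psi(y)-\psi(z)|\,|y-z|$, and
$$|\psi(y)-\psi(z)|\le\begin{cases}C(|y|+|z|)^{q-2}|y-z|,&q\ge2,\\ \min\{|z|^{q-2}|y-z|,\ |y-z|^{q-1}\},&q<2.\end{cases}$$
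Let $\rho(x)$ be the minimum of $1$ and the distance from $x$ to the zeros of $\Lambda$, so that $|\Lambda|\ge\rho/C$. The functions $\Lambda$, $\Lambda'$ and $g$ grow at most exponentially. With $\beta:=(2-q)_+<1$, Lemma A.1(a) therefore gives
$$\overline b(x)\le Ce^{\alpha|x|}s^2(\rho\vee s)^{-\beta},\qquad |e(x)|\le Ce^{\alpha|x|}s\,(\rho\vee s)^{-\beta}. \tag{A.2}$$

**Step 1: the bulk.** Fix a large $M$ and a small $\delta>0$. Uniformly on $\{|x|\le M,\ \rho\ge\delta\}$, Taylor's formula gives
$$\begin{aligned}
B(\Lambda(x+\Delta),\Lambda(x))&=\tfrac12\Lambda'(x)v'(x)\Delta^2+O(|\Delta|^3e^{\alpha|\Delta|}),\\
\Lambda(x+\Delta)-\Lambda(x)&=\Lambda'(x)\Delta+O(\Delta^2e^{\alpha|\Delta|}),\\
(v(x+\Delta)-v(x))\,g(x+\Delta)&=v'(x)g(x)\Delta+O(\Delta^2e^{\alpha|\Delta|}).
\end{aligned}$$
By Lemma A.1, $\sqrt N\,e\to0$ uniformly on this set. Also, $N\overline b$ and $N\underline b$ converge uniformly to $\frac12\Lambda'v'$ in the cardinal case, and to $\frac12\Lambda'v'\omega$ for ranks.

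**Step 2: the zeros of $\Lambda$.** On $\{\rho<\delta\}$, we have $s\asymp N^{-1/2}$. Lemma A.1(c), applied on dyadic intervals, gives
$$\limsup_N\int_{\{\rho<\delta\}}(\rho\vee s)^{-\beta}\,\mathrm dP_N\le C\delta^{1-\beta}.$$
Combine this with (A.2) and Step 1, and let $\delta\to0$. We obtain $\sqrt N\int_{|x|\le M}|e|\,\mathrm dP_N\to0$. Moreover, $N\int_{|x|\le M}\overline b\,\mathrm dP_N$ and $N\int_{|x|\le M}\underline b\,\mathrm dP_N$ converge to the integral defining $K^{\rm c}$, or $K^{\rm r}$, restricted to $[-M,M]$.

**Step 3: Lemma 4.4 and the cardinal case.** We have $\sqrt N\,s\le Ce^{x^2/4}$. By Lemma A.1(c),
$$\sup_N\sqrt N\int_{|x|>M}e^{\alpha|x|}s\,\mathrm dP_N\longrightarrow0\qquad\text{as }M\to\infty.$$
With (A.2) and Step 2, this proves that $\int e\,\mathrm dP_N=o(N^{-1/2})$. It also shows that
$$\mathbb E|\Delta|+\mathbb E|\Lambda(X_N)-\Lambda(\varepsilon)|=O(N^{-1/2}).$$
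Since $v$ is continuous with polynomial growth, Lemma A.1(c) then gives $v(X_N)\to v(\varepsilon)$ in $L^2$. Lemma 4.4 is proved.

In the cardinal case, $Ns^2\le1$. By (A.2), the tail $N\int_{|x|>M}\overline b\,\mathrm dP_N$ tends to $0$ as $M\to\infty$, uniformly in $N$. Hence $N\underline J_N$ and $N\overline J_N$ converge to $K^{\rm c}<\infty$.

**Step 4: extreme ranks, convergent case.** From now on we consider ranks. Each point of the support has mass $1/N$, and we write $j=(N+1)\bar\Phi(|x|)$. Let $|x|>M$, with $M$ large.

On $\{|\Delta|>|x|/2\}$, the integrand of $\overline b$ is at most $C\Delta^4e^{\alpha|\Delta|}$. This event thus contributes at most $Cs^4$ to $\overline b(x)$, and (A.1) gives
$$\sum_{|x|>M}s^4\le CM^{-4}.$$

On $\{|\Delta|\le|x|/2\}$, there are three possibilities.

- If $\Lambda\to-\infty$ at the end considered, the integrand vanishes. This covers the left end, and the right end when $\bar\mu<0$.
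- If $x>0$ and $\bar\mu=0$, then (4.4) shows that $\Lambda$ has a positive limit and that $\Lambda'$ decays exponentially. The integrand is at most $Cx^{-1}\Delta^2$.
- If $x>0$ and $\bar\mu>0$, the integrand is at most $Cx^{q-2}\Delta^2$.

It remains to estimate $\sum_{x>M}x^{q-2}s^2$, the second possibility corresponding to $q=1$. Put $t_j:=\log((N+1)/j)$. As $x\to\infty$, we have $x^2\sim2t_j$ and, by (A.1), $s^2\sim1/(jx^2)$. Therefore
$$\sum_{x>M}x^{q-2}s^2=(1+o(1))\sum_{1\le j<(N+1)\bar\Phi(M)}\frac{(2t_j)^{q/2-2}}{j}, \tag{A.3}$$
where the $o(1)$ tends to $0$ as $M\to\infty$, uniformly in $N$.

Since $t_j-t_{j+1}=\log(1+1/j)$, the last sum compares with the integral of $(2t)^{q/2-2}$. If $q<2$, it is $O(M^{q-2})$, uniformly in $N$. Hence, if $q<2$ or $\bar\mu\le0$, the ranks with $|x|>M$ are negligible as $M\to\infty$. By Step 2, $N\underline J_N$ and $N\overline J_N$ converge to $K^{\rm r}<\infty$.

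**Step 5: extreme ranks, divergent case.** Let $q\ge2$ and $\bar\mu>0$, and define
$$S_N:=\begin{cases}\frac12\log\log N,&q=2,\\[2pt] \dfrac{(2\log N)^{q/2-1}}{q-2},&q>2.\end{cases}$$

For fixed $M$ and $j_0$, the terms with $j\le j_0$ in (A.3) have sum $O((\log N)^{q/2-2})=o(S_N)$. The sum of the other terms equals the integral of $(2t)^{q/2-2}$ over the corresponding range, up to a factor $1+O(1/j_0)$. This integral is equivalent to $S_N$. By Steps 2 and 4, the points $x\le M$ and the terms $s^4$ contribute $O(1)=o(S_N)$ to $N\overline J_N$.

Now let $x\to\infty$ and $j\to\infty$. On $\{|\Delta|\le x/2\}$, (4.4) and Taylor's formula give
$$B(\Lambda(x+\Delta),\Lambda(x))=\tfrac12(q-1)\,\bar\mu^q x^{q-2}\Delta^2\big(1+o(1)+O(|\Delta|/x)\big).$$
The complementary event contributes $O(s^4)=o(x^{q-2}s^2)$. By (4.4) and Lemma A.1, we also have $\mathbb E_x[\Lambda(x+\Delta)]-\Lambda(x)=o(s)$, so that $\overline b-\underline b=o(x^{q-2}s^2)$. Consequently,
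$$\underline b(x)\sim\overline b(x)\sim\tfrac12(q-1)\,\bar\mu^q x^{q-2}s^2.$$

Sum over $x>M$ and $j>j_0$, let $N\to\infty$, and then let $M$ and $j_0$ tend to infinity. We obtain
$$N\underline J_N\sim N\overline J_N\sim\tfrac12(q-1)\,\bar\mu^q S_N.$$
Since $q=1/\gamma$, these are the equivalents in Theorem 5.1(iii) and (iv). $\square$
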